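\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}

\begin{document}

\title{Energy gaps below $2J$ in bimodal two-dimensional Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous results are derived for undiluted $\pm J$ models on the square lattice whose finite samples have energy levels spaced by multiples of $4J$. When plaquettes are frustrated independently with probability $q$, the energy gap in the thermodynamic limit is at most $4aJ$, and the ratio $M_1/M_0$ of first excited states to ground states typically exceeds every power of $L$ below $L^{2/a}$. The number $a(q)$ is explicit and vanishes with $q$. At $q=1/500$ this excludes both a $2J$ gap and $L^3$ scaling. For a second model, with independent bonds, the gap is exactly zero and the thermal energy per spin is asymptotic to $(\ln 3)^2(kT)^2/384J$. For the canonical spin glass, $q=1/2$, we prove that the sixth moment of $M_1/M_0$ grows exponentially with the area, but we do not determine the gap.
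\end{abstract}

\maketitle

Reversing spins in a square-lattice Ising model with bonds $\pm J$ changes the energy by a multiple of $4J$. This need not be the activation energy of the infinite system, because excited states may vastly outnumber ground states. Let $u(T)$ be the energy per spin, with the thermodynamic limit taken first. By the energy gap $\Delta$ we mean the supremum of the values $E$ for which $u(T)-u(0)=O(e^{-E/kT})$.

For the canonical spin glass, whose signs are independent and fair, Wang and Swendsen \cite{WS88} proposed $\Delta=2J$. Exact partition functions were later read as favoring $4J$ \cite{SK93} and then $2J$ \cite{LGM04}. Atisattapong and Poulter \cite{AP08} computed the degeneracies $M_0$ and $M_1$ of the two lowest levels on $L\times L$ lattices. They found that the most likely value of $M_1/M_0$ scales as $L^3$, and inferred $\Delta=2J$ by replacing the extra factor $L$ with a correlation length. They also observed that the distribution is neither normal nor lognormal. Related heavy tails are reported in Refs.~\cite{D04,AP09}.

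The present view is that there is no gap \cite{JLM06,THM11,JP11}. Thomas, Huse and Middleton \cite{THM11} argue that large droplets have enough entropy to pay for an energy of order $J$, which leads to a specific heat $c_v\sim T^3$. This rests on scaling assumptions and numerical data. We know of no proof of a gap below $2J$ in any bimodal spin glass.

The purpose of this letter is to give such proofs for two relatives of the canonical model. Both keep its lattice and Hamiltonian and change only the distribution of signs. The first has independent bonds, with the random ones arranged in rows. We show that
\begin{equation}
u(T)-u(0)=\frac{(\ln3)^2}{384}\,\frac{(kT)^2}{J}\,[1+o(1)]
\label{e:row}
\end{equation}
as $T\to0$, so that $\Delta=0$.

The second is the spin glass with plaquette disorder, of the kind studied in Refs.~\cite{LMM06,JLM06}. Each plaquette is frustrated independently with probability $q\in(0,1)$, and the signs are uniform among those that give this frustration. The distribution is gauge invariant, and $q=1/2$ is the canonical model. Define
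\begin{equation}
a(q)=\min_{r\ge1}\frac{-4\ln q-[8r(r+1)-4]\ln(1-q)}{\ln w},
\label{e:a}
\end{equation}
where $r$ is an integer and $w=2\binom{2r}{r}^2-1$. Write $K=J/kT$, and let an overbar denote the disorder average. We prove that there is a constant $C$, depending only on $q$, such that
\begin{equation}
\mathrm{Prob}\Big(\frac{M_1}{M_0}<t\Big)\le\exp\Big(-L^2\,t^{-a}\,e^{-C(\ln t)^{3/4}}\Big)
\label{e:tail}
\end{equation}
for $C\le t\le e^{L^2/C}$, and
\begin{equation}
\overline{c_v}\ge k\exp\big(-4aK-CK^{3/4}\big)
\label{e:cv}
\end{equation}
for $C\le K\le L^2/C$. Letting $L\to\infty$ and integrating over temperature gives $\Delta\le4aJ$. This is less than $2J$ for small $q$. At $q=1/2$ it is weaker than the trivial bound $4J$, and only Eq.~(\ref{e:tail}) is informative there.

We use an $L\times L$ array of plaquettes whose boundary spins are fixed in any way. The number of states lying $4jJ$ above the ground state is $M_j$. Plaquettes are the vertices of the dual lattice $\mathbb{Z}^2$, and distances are measured along its edges. A spin state is described by the set $X$ of dual edges that cross unsatisfied bonds \cite{T77,B80}. Its Boltzmann weight is proportional to $x^{|X|}$, with $x=e^{-2K}$. A plaquette meets an odd number of edges of $X$ exactly when it is frustrated.

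An edge set whose vertices of odd degree are a prescribed set of terminals is called a join of those terminals \cite{EJ73}. Edge sets are added modulo 2. We need three elementary facts. A join splits into edge-disjoint cycles and paths, the paths pairing off the terminals. The sizes of two joins of the same terminals have equal parity, since the lattice is bipartite. An even set of terminals on a cycle has exactly two joins within that cycle, and they are complementary.

We begin with the row model, where the competition between energy and entropy can be followed exactly. For all integers $i,j$, the two bonds crossed by the segment from $(4i,3j)$ to $(4i+2,3j)$ are negative. This frustrates the plaquettes $(2i,3j)$. A row whose height $y$ is divisible by $6$ is called random. In such a row we set
\begin{gather*}
P_s=(2s,y),\qquad U_s=(2s+1,y),\\
V_s=(2s+1,\,y+(-1)^s).
\end{gather*}
The bond between $U_s$ and $V_s$ is given an independent fair sign. We put $\eta_s=1$ if it is negative, so that $U_s$ and $V_s$ are frustrated, and $\eta_s=0$ otherwise. All other bonds are positive. Boundary conditions change $\ln Z$ by only $O(KL)$ for $K\ge1$. We may therefore sum over all joins of the frustrated plaquettes on a torus, with $L$ divisible by $12$.

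The plaquettes $(2i,3j)$ and the frustrated $V_s$ will be called anchors. No two are adjacent, and their number $N_a$ has mean $5L^2/24$. Cell $s$ of a random row consists of $V_s$ and its four neighbors. Distinct cells are at distance at least $2$. The only anchors adjoining cell $s$ from outside are $P_s$ and $P_{s+1}$, and each has two of its four neighbors in that cell.

Suppose that the only edges of $X$ touching a cell are edges from anchors, with at most one from each. The cell contains an even number of frustrated plaquettes, so it receives edges from both of $P_s,P_{s+1}$ or from neither. If from neither, there is one configuration. If from both, there are $3^{\eta_s}$. Indeed all the edges may end at $U_s$, and when $\eta_s=1$ the edge from $V_s$ may instead meet the edge from $P_s$, or that from $P_{s+1}$, at their other common neighbor.

For each random row and each integer $g\ge0$ define
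\begin{equation}
G(g)=\max_S\Big[\sum_{s\in S}\eta_s-g\Big(\frac L2-2|S|\Big)\Big],
\label{e:G}
\end{equation}
where $S$ runs over sets of cells with no two consecutive. Here $L/2-2|S|$ counts the $P_s$ that adjoin no cell of $S$, which we call monomers. We claim that $Z'=\sum_Xx^{|X|-N_a}$ obeys, for large $K$,
\begin{equation}
\prod 3^{G(g_+)}\le Z'\le2^{L/3}(1+K^{-2})^{2L^2}\prod 3^{G(g_-)}.
\label{e:sand}
\end{equation}
The products run over random rows, and
\[
g_+=\Big\lceil\frac{2K}{\ln3}\Big\rceil,\qquad
g_-=\Big\lfloor\frac{2K-\ln(16K^2)}{\ln3}\Big\rfloor .
\]

For the lower bound, choose $S$ in each random row. Let the cells of $S$ receive two edges, and give the other cells the configuration in which they receive none. Copy this pairing with straight paths in the row at height $y+3$, and connect each monomer vertically to its copy. Every anchor now has one edge, and there is one further edge per monomer. The row contributes $\prod_{s\in S}3^{\eta_s}$ configurations, and $x\ge3^{-g_+}$, which proves the bound.

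For the upper bound, mark one edge of $X$ at each anchor by some fixed rule. The unmarked edges form a set $Y$ with $|Y|=|X|-N_a$. We count the possible marked edges for a given $Y$. In a nonrandom row they have prescribed parities on a graph consisting of one cycle with pendant edges, so there are at most two choices. In a random row, a cell receives exactly one marked edge from outside if and only if an odd number of edges of $Y$ leave it. Hence the side chosen by one $P_s$ determines the sides chosen by all the others.

Let $S$ be the set of cells that receive two marked edges. An edge of $Y$ touches at most one cell, so there are at most $|Y|$ monomers in total. A cell touched by $Y$ has at most $2\cdot2\cdot4=16$ configurations, and the untouched cells were counted above. Finally
\[
(16x)^{|Y|}\le K^{-2|Y|}\,3^{-g_-|Y|}.
\]
The last factor pays for the monomers, and summing $K^{-2|Y|}$ over all $Y$ completes the proof of Eq.~(\ref{e:sand}).

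The maximum in Eq.~(\ref{e:G}) can be found by the method used for random-field chains \cite{DVP78}. Cutting the row open changes it by $O(g+1)$. The optimum for the first $n$ sites then satisfies $G_n=\max(G_{n-1}-g,\,G_{n-2}+\eta_{n-1})$. The increments $\delta_n=G_n-G_{n-1}$ obey
\begin{equation}
\delta_n=\max(-g,\ \eta_{n-1}-\delta_{n-1}).
\end{equation}
This is an irreducible Markov chain on $\{-g,\dots,g+1\}$. Substitution shows that its stationary weights are $2$ on each of $-g,\dots,g$ and $1$ on $g+1$. Thus $\overline{G_n}/n\to(g+1)/(4g+3)$.

There are $L^2/12$ cells, and the energy is $-2JL^2+2J|X|$. Equation~(\ref{e:sand}) therefore gives
\begin{equation}
\lim_{L\to\infty}\frac{\overline{\ln Z}}{L^2}
=\frac{19K}{12}+\frac{\ln3}{48}+\frac{(\ln3)^2}{384K}+O\Big(\frac{\ln K}{K^2}\Big).
\label{e:free}
\end{equation}
The left side is convex in $K$. Its derivative $-u/J$ lies between the difference quotients with steps $\pm(K\ln K)^{1/2}$, and this proves Eq.~(\ref{e:row}). In this integrated sense the specific heat is linear, $c_v\simeq(\ln3)^2k^2T/192J$. The $1/K$ term is the one familiar from the Ising chain in a random field \cite{IM75,DVP78,C24}. Here the field is purely entropic, as in the mechanism of Ref.~\cite{THM11}.

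We turn to the spin glass. The argument uses rare regions in the manner of Griffiths \cite{G69}. We construct a region in which a single $4J$ excitation gains entropy proportional to the area, and then screen it from arbitrary surroundings. Fix an $r$ that attains the minimum in Eq.~(\ref{e:a}). Implied constants may depend on $r$ and $q$.

Take an even number of rows, at heights $y=0,\,2r+2,\dots,H$. Each carries the points $(0,y),(2r,y),\dots,(W,y)$, where $W$ is a multiple of $4r$. Starting at the origin, run along the rows alternately to the right and to the left. Pass from height $y$ to the next row through one extra point, $(W+r-1,\,y+r+1)$ on the right or $(1-r,\,y+r+1)$ on the left. From the last point $(0,H)$, follow the broken line through $(-h,H)$ and $(-h,0)$ to $(-2r-2,0)$, placing a point after every $2r$ steps. The integer $h\in[4r,6r)$ is chosen so that the length of this line is an odd multiple of $2r$.

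The result is a chain with an even number of points, whose two ends are $2r+2$ apart. Consecutive points are $2r$ apart and are said to form a link. Number the links from the origin, so that the first and the last are odd. On each even link that lies in a row, but not at an end of it, add two points at distance $r$ above and below the midpoint. These and the ends of the link form a diamond. We call the whole set of points the necklace.

Two points of a link or of a diamond are exactly $2r$ apart, and all other pairs are farther apart. To check this for neighboring rows, note that their diamonds are staggered by $2r$, so the coordinate differences are at least $(0,2r+2)$, $(r,r+2)$ or $(2r,2)$. The other cases are immediate from the coordinates. We choose $W$ and $H$ as large as possible with the necklace inside a square $Q_0$ of side $\ell$, a multiple of $2r$. The number of diamonds is then
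\begin{equation}
D=\frac{\ell^2}{8r(r+1)}-O(\ell),
\label{e:D}
\end{equation}
and the number of points is $4D+O(\ell)$.

Any join of the necklace has at least $r$ edges per point. Equality requires pairs at distance $2r$, connected by shortest paths. In the graph of such pairs, each odd link is a bridge with an odd number of points on either side, so it must be used. The two added points of each diamond must then be paired together. All these paths are straight, and hence unique, except on $O(\ell)$ links outside the rows. The number of minimal joins is therefore $n_0=e^{O(\ell)}$.

We can instead connect the two ends of the chain, use the even links outside the diamonds, and pair the four points of each diamond among themselves. This needs at most two more edges. A diamond has two diagonal pairings, each with $\binom{2r}{r}^2$ choices of paths, and the only edge set common to both is the central cross. It thus has $w$ configurations, and different diamonds use disjoint edges. If $n_1$ counts the joins in $Q_0$ that exceed the minimum by two edges, then $n_0+n_1\ge w^D$. For large $\ell$ we obtain
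\begin{equation}
n_1/n_0\ge w^De^{-O(\ell)}.
\label{e:neck}
\end{equation}

Strings of unsatisfied bonds arriving from outside could use the necklace as a short cut and spoil this count. To exclude them, surround $Q_0$ by concentric squares $Q_1$ and $Q_2$ of sides $\ell+2d$ and $\ell'=\ell+4d$. Here $d>2r$ is the least multiple of $r$ with
\begin{equation}
(d-r)(d-2r)>2r\ell',
\label{e:d}
\end{equation}
so that $d=O(\ell^{1/2})$. On the boundary $\partial Q_1$ place a ring of points with spacing $2r$, including the corners. Let $F$ be the union of the necklace and the ring. We call $Q_2$ good if its frustrated plaquettes are exactly $F$. By Eqs.~(\ref{e:a}) and (\ref{e:D}), this has probability
\begin{equation}
p_\ell=w^{-aD}e^{O(\ell^{3/2})}.
\label{e:p}
\end{equation}

Fix all spins except those inside a good square. The remaining states correspond one to one with the joins of $F\cup B$ in $Q_2$, where $B$ is an even subset of $\partial Q_2$ determined by the fixed spins. Let $m_j$ count the states lying $4jJ$ above the lowest of these. We claim that, for every $B$ and all $j\ge1$,
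\begin{equation}
\frac{m_1}{m_0}\ge w^De^{-O(\ell)},\qquad m_j\le w^D\ell^{O(\ell+j)}.
\label{e:box}
\end{equation}

Split a join into paths and cycles. Define the surplus of each as its length, less $r$ for each end in $F$. Surpluses are nonnegative and their sum is $|X|-r|F|$. One possible join consists of a minimal join of the necklace, half of $\partial Q_1$ and at most half of $\partial Q_2$. A minimal join therefore has total surplus at most $2\ell'$.

Now let $X$ be minimal, so that it has no cycles. Let $\nu$ be the number of terminals in $B$ whose paths reach $Q_1$. This number is even. Each such terminal accounts for a surplus of at least $d-r$, so Eq.~(\ref{e:d}) gives
\begin{equation}
r\nu\le\frac{2r\ell'}{d-r}<d-2r.
\label{e:nu}
\end{equation}
Keep the paths that avoid $Q_1$. For each of the $\nu$ terminals, also keep its path as far as the first point on $\partial Q_1$, which we call its entry point. Let $A$ be the number of edges kept. They can be completed to a join by adding a minimal join of the necklace, and joining the ring and the entry points along at most half of $\partial Q_1$. Minimality gives
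\begin{equation}
|X|\le A+r|F|.
\label{e:comp}
\end{equation}

On the other hand, the part of $X$ that was not kept consists of paths whose ends are in $F$ or are entry points. A path with $f$ ends of the first kind and $2-f$ of the second has length at least $rf-r(2-f)$. These lower bounds add up to $r|F|-r\nu$. A path that meets both $Q_0$ and $\partial Q_1$ has length at least $d$, and so exceeds its bound by at least $d-2r$. Its presence would give
\[
|X|\ge A+r|F|-r\nu+d-2r,
\]
contrary to Eqs.~(\ref{e:nu}) and (\ref{e:comp}).

It follows that the points of the necklace are paired among themselves and that no other path touches $Q_0$. By minimality their paths form a minimal join of the necklace, which lies in $Q_0$. This part of $X$ can be replaced by any other join of the necklace in $Q_0$. Hence $m_1/m_0\ge n_1/n_0$, which proves the first part of Eq.~(\ref{e:box}).

For the second part, a state counted by $m_j$ has total surplus at most $2\ell'+2j$. A path or cycle with positive surplus has length at most $2r+1$ times that surplus. The union of all of these has $O(\ell+j)$ edges, and can be chosen in $\ell^{O(\ell+j)}$ ways. It determines which points of $F$ remain to be paired by paths of length $2r$. Parity then decides which links outside the diamonds are used, since they are bridges, and allows at most two pairings on the ring. There remain at most $w$ choices for each diamond, and a bounded number for each of the $O(\ell)$ links outside the rows. This completes the proof of Eq.~(\ref{e:box}).

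The sample contains $\lfloor L/(\ell'+1)\rfloor^2$ disjoint copies of $Q_2$, and they are good independently. If one of them is good, group the ground states according to the spins outside it. Applying Eq.~(\ref{e:box}) to each group shows that $M_1/M_0\ge w^De^{-O(\ell)}$. Choose the least $\ell$ for which this lower bound reaches $t$. Then $D\ln w=\ln t+O(\ell)$ and $\ell=O(\sqrt{\ln t})$. With Eq.~(\ref{e:p}), the probability that no copy is good obeys Eq.~(\ref{e:tail}).

For the specific heat, choose the least $\ell$ with $x^2w^D\ge1$. Then $\ell=O(K^{1/2})$ and $x^2w^D=e^{O(\ell)}$. Fix all spins outside the good copies. By Eq.~(\ref{e:box}), the partition function of each satisfies
\begin{equation}
\sum_{j\ge0}x^{2j}\frac{m_j}{m_0}\le e^{O(\ell\ln\ell)}
\end{equation}
for large $K$, while the terms $j=0$ and $j=1$ are both at least $e^{-O(\ell)}$. Its energy therefore has variance at least $J^2e^{-O(\ell\ln\ell)}$. The good copies are conditionally independent, and a variance is at least the mean of a conditional variance. Since $L^2kT^2c_v$ is the variance of the total energy, we find $\overline{c_v}\ge k\,p_\ell\,e^{-O(\ell\ln\ell)}$. This is Eq.~(\ref{e:cv}).

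We can now compare with Ref.~\cite{AP08}. Equation~(\ref{e:tail}) shows that $M_1/M_0\ge L^{2/a-\epsilon}$ with probability tending to one, for every $\epsilon>0$. Take $q=1/500$ and $r=40$, and use $\binom{2r}{r}\ge4^r/(2\sqrt r)$. The numerator in Eq.~(\ref{e:a}) is less than $51.2$ and the denominator exceeds $105.8$, so $a<0.484$. Thus
\begin{equation}
\Delta<1.94J,\qquad M_1/M_0>L^{4.1},
\end{equation}
the latter in almost all large samples. As $q\to0$, the choice $r^2\simeq\ln(1/q)/2q$ gives
\begin{equation}
\Delta\le\Big(\frac{8\sqrt2}{\ln2}+o(1)\Big)J\sqrt{q\ln(1/q)}.
\end{equation}
No positive gap, and no fixed power of $L$, can therefore be universal among bimodal spin glasses.

Correlation between the signs is not essential to this conclusion. Keep the signs independent and fair, but replace each bond crossed by a horizontal dual edge of odd height with $\mu$ bonds in series. The levels are still spaced by multiples of $4J$, and $q=1/2$. Each affected dual edge becomes $\mu$ parallel edges, so distances are unchanged. Take $r=1$ and put the rows at even heights. The straight paths in the rows and diamonds remain unique, while a diamond has $w=2(\mu+1)^2-1$ configurations. The same proof gives $\Delta\le64J\ln2/\ln w$, which vanishes as $\mu\to\infty$.

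For the canonical model itself, $r=1$ gives $a\le16\ln2/\ln7<5.7$. Equation~(\ref{e:tail}) then bounds the tail of $M_1/M_0$ below by a power law, up to values exponential in the area. Taking $t=e^{L^2/C}$, and using $M_1\le2^{L^2}$, we find for large $L$ that
\begin{equation}
e^{cL^2}\le\overline{(M_1/M_0)^6}\le2^{6L^2}
\end{equation}
with $c>0$. This is incompatible with a normal law whose mean and width are subexponential in $L^2$. It is also incompatible with a lognormal law in which the logarithm has mean and variance $o(L^2)$. The departure from these laws seen in Ref.~\cite{AP08} thus persists in the tail at arbitrarily large $L$.

In conclusion, we have proved that the energy gap of an undiluted bimodal Ising model on the square lattice can be smaller than $2J$. It is arbitrarily small in the spin glass with sparse frustration, and it is zero in the row model, for which the leading power law and its amplitude are exact. The gap of the canonical model remains undetermined. A proof of the power law proposed in Ref.~\cite{THM11} would presumably require control of droplets in typical disorder, rather than in the prescribed regions used here.

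\end{document}
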